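\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsfonts,mathrsfs,amssymb}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\NN}{{\mathcal N}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Density of states measure of the Sturm Hamiltonian]
{A short proof of Qu's theorem on the density of states measure of the Sturm Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Qu proved that the density of states measure of a Sturm Hamiltonian with frequency of bounded type and coupling $\lambda>20$ is exact upper and lower dimensional, but need not be exact-dimensional. We give a short self-contained proof. It identifies the measure with the law of a continued fraction algorithm that rounds up or down at random.
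\end{abstract}

\maketitle

\section{Introduction}

The Sturm Hamiltonian with irrational {\it frequency} $\alpha\in(0,1)$, {\it coupling} $\lambda>0$ and {\it phase} $\theta\in[0,1)$ acts on $\ell^2(\Z)$ by
$$
(H_{\alpha,\lambda,\theta}\psi)_n=\psi_{n-1}+\psi_{n+1}+\lambda\chi_{[1-\alpha,1)}(n\alpha+\theta \bmod 1)\,\psi_n .
$$
Its {\it density of states measure} (DOS) $\NN_{\alpha,\lambda}$ is the average over $\theta$ of the spectral measures of $\delta_0$. Write $\alpha=[0;a_1,a_2,\dots]$, and let $\mathscr B_M$ be the set of irrational $\alpha$ with all $a_n\le M$. The elements of $\mathscr B=\bigcup_M\mathscr B_M$ are the frequencies of {\it bounded type}.

The lower and upper local dimensions of a finite measure $\mu$ on $\R$ are
$$
\underline d_\mu(E)=\liminf_{r\to0}\frac{\log\mu(B(E,r))}{\log r},\qquad
\overline d_\mu(E)=\limsup_{r\to0}\frac{\log\mu(B(E,r))}{\log r}.
$$
Their essential infima are the Hausdorff and packing dimensions of $\mu$. For $\mu=\NN_{\alpha,\lambda}$ these are denoted by $d_H(\alpha,\lambda)$ and $d_P(\alpha,\lambda)$. The measure is {\it exact lower dimensional} if $\underline d_\mu$ is $\mu$-a.e.\ constant, {\it exact upper dimensional} if $\overline d_\mu$ is, and {\it exact-dimensional} if both hold with the same constant.

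The DOS is known to be exact-dimensional for the golden mean frequency and all $\lambda>0$ \cite{DGY}, for eventually constant $(a_n)$ and $\lambda>20$ \cite{Q1}, and for almost every $\alpha$ and $\lambda\ge24$ \cite{CQ}. Jitomirskaya and Zhang \cite{JZ} found Liouville frequencies for which it is not. Our purpose is to give a short proof of the following result on frequencies of bounded type.

\begin{thm}[Qu \cite{Q2}]\label{main}
(i) For $\alpha\in\mathscr B$ and $\lambda>20$, the measure $\NN_{\alpha,\lambda}$ is exact upper and lower dimensional. In particular, it is exact-dimensional precisely when $d_H(\alpha,\lambda)=d_P(\alpha,\lambda)$.

(ii) For some $\alpha\in\mathscr B$ and all sufficiently large $\lambda$, the measure $\NN_{\alpha,\lambda}$ is not exact-dimensional.
\end{thm}

\begin{rem}
(i) The proof in \cite{Q2}, the only earlier one we know, develops a dimension theory of Gibbs-like measures on non-stationary symbolic spaces. It also imports the covering structure of the spectrum \cite{R,LW}, the bounded covariation theorem \cite{FLW}, and the gap estimate, dimension formula and large coupling asymptotics of \cite{Q1}. None of these results is assumed here. Apart from textbook analysis and probability, we use only the classical facts listed in Sect.~\ref{sec-facts}.

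(ii) We obtain part (ii) for all $\alpha$ in a dense $G_\delta$ subset of $\mathscr B_2$, with a common threshold for $\lambda$.
\end{rem}

The idea is to expand the frequency by the rule $t\mapsto1/|t-b|$, where $b$ is either of the two integers adjacent to $t$. On transfer matrices, the digit $b$ replaces a pair $(X,Y)$ by $(\pm X^bY,X^{\pm1})$, and it produces $b-1$ new bands inside a given band. In this coding the DOS is exactly a Markov measure, with explicit transition probabilities that do not involve $\lambda$. The local dimensions depend only on the tail of the code, so part (i) follows from L\'evy's zero-one law. Every step shrinks a band by a factor of order $\lambda$, so part (ii) reduces to a computation for two small Markov chains and Baire's theorem.

Several ingredients come from earlier work. The bands, and the computation of the DOS by counting periodic eigenvalues in them, go back to Raymond \cite{R,BBBRT}. Our steps correspond to the ``modified ladders'' of Fan, Liu and Wen \cite{FLW}. Lemmas \ref{estimates} and \ref{child} are versions of estimates in \cite{LW,FLW}, and Lemma \ref{distortion} is a version of the bounded variation and covariation theorems of \cite{FLW}, whose recursive estimate for quotients of derivatives we also use. The Markov property of the DOS was proved in \cite{Q1} for eventually constant $(a_n)$. The ideas of comparing points with a common tail, and of playing the digit $1$ against the digit $2$, are from \cite{Q2}. Expansions that round in either direction are the classical semi-regular continued fractions; see \cite{KKV} for a random version. Our contribution is to organize the proof around the chain \eqref{transition}, which makes each step short.

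For positive quantities, $u\sim v$ means that $u/v$ and $v/u$ are bounded by a constant depending only on $M$ and $\lambda$.

Sect.~\ref{sec-symbolic} introduces the Markov chain and proves a zero-one law. Sect.~\ref{sec-structure} constructs the bands and finds their masses and distortion. Theorem \ref{main} is proved in Sect.~\ref{sec-proof}.

\section{Symbolic space and Markov measure}\label{sec-symbolic}

\subsection{Symbolic space}\label{sec-space}

A {\it state} is a number $t\in(1,\infty]$. A {\it move} from a finite state $t$ is a triple of integers $e=(b,j,\sigma)$ with
$$
|t-b|<1,\qquad 1\le j\le b-1,\qquad
\sigma=\begin{cases}1&t\ge b,\\-1&t<b.\end{cases}
$$
It leads to the state $\hat t=1/|t-b|$, and we give it the probability
\begin{equation}\label{transition}
\frac{1-|t-b|}{t-1}=\frac{1-1/\hat t}{t-1}.
\end{equation}
These probabilities add up to $1$, because linear interpolation gives
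$$
\sum_{b:\,|t-b|<1}(1-|t-b|)(b-1)=t-1 .
$$
There are no moves from $\infty$.

Let $\alpha\in(0,1)$, possibly rational. The chain starts at one of two {\it roots}. The first has state $t_0=1/\alpha$ and probability $1-\alpha$; the second has state $t_0=1/(1-\alpha)$ and probability $\alpha$. A {\it path} $w$ of order $k$ is a root followed by $k$ successive moves. If its states are $t_0,\dots,t_k$, its probability is
\begin{equation}\label{mass}
\PP_\alpha(w)=\frac{1-1/t_k}{t_0t_1\cdots t_{k-1}} .
\end{equation}

If $\alpha$ is irrational, so are all the states, and the chain never stops. Then $\PP_\alpha$ is a probability measure on the space $\Omega_\alpha$ of infinite paths. Moreover, for fixed $k$, all frequencies close enough to $\alpha$ have the same paths of order $k$, and the states and probabilities of these paths depend continuously on the frequency.

\subsection{A zero-one law}

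Let $\alpha\in\mathscr B_M$. We first list the states that occur. Put
$$
\xi_n=[a_n;a_{n+1},\dots],\qquad \eta_n=1+\xi_n,\qquad s^*=1+\frac1{s-1}.
$$
A state with fractional part $1/s$ can move to $s^*$ by rounding up. If it exceeds $2$, it can also move to $s$ by rounding down. In particular, for $s>2$ the state $s^*$ must move to $(s-1)^*$. So from $\xi_n^*$ the chain is forced, in $a_n-1$ moves, to $(\xi_n-a_n+1)^*=\eta_{n+1}$.

The initial states are $\xi_1$ and $\xi_1^*$, and both $\xi_n$ and $\eta_n$ have fractional part $1/\xi_{n+1}$. Hence a path starts at $\xi_1$ or is forced to $\eta_2$, and then consists of pieces
\begin{equation}\label{pieces}
\xi_n\text{ or }\eta_n\ \to\ \xi_{n+1},\qquad\qquad
\xi_n\text{ or }\eta_n\ \to\ \xi_{n+1}^*\to\cdots\to\eta_{n+2}.
\end{equation}
Each piece has between $1$ and $M$ moves. All of them are possible, except $\xi_n\to\xi_{n+1}$ when $a_n=1$.

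Every state is thus $s$ or $s^*$ for some $s=\xi_n-i$ with $0\le i<a_n$. Such an $s$ lies in the interval $[1+\frac1{M+1},M+2]$, which is invariant under $s\mapsto s^*$. Therefore
\begin{equation}\label{bounds}
1+\frac1{M+1}\le t_k\le M+2 ,
\end{equation}
and every move has $b\le M+2$ and probability at least $(M+2)^{-2}$.

Call two infinite paths {\it equivalent} if they can be written as $wu$ and $\tilde wu$, where $w,\tilde w$ are finite paths, not necessarily of the same order, that end in the same state.

\begin{prop}\label{zero-one}
Let $\alpha\in\mathscr B_M$. A Borel function $f:\Omega_\alpha\to\R$ that agrees on equivalent paths is $\PP_\alpha$-a.e.\ constant.
\end{prop}

\begin{proof}
It suffices to show that each set $Z=\{f\le d\}$ has probability $0$ or $1$. By the Markov property and the hypothesis, the conditional probability of $Z$ given an initial path $w$ depends only on the last state $t$ of $w$. Denote it by $h(t)$. L\'evy's zero-one law gives $h(t_k(\omega))\to\chi_Z(\omega)$ for a.e.\ $\omega$.

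By \eqref{pieces}, every path visits one of $\xi_n,\eta_n,\eta_{n+1}$ at some time $k_n$, and $k_n\to\infty$. From each of these three states, $\eta_{n+4}$ can be reached in two pieces: through $\eta_{n+2}$ from the first two, and through $\xi_{n+2}$ from the third. With $c=(M+2)^{-4M}$ it follows that
$$
h(t_{k_n})\ge c\,h(\eta_{n+4}),\qquad 1-h(t_{k_n})\ge c\,(1-h(\eta_{n+4})).
$$
Hence $h(\eta_{n+4})\to\chi_Z(\omega)$ for a.e.\ $\omega$. The left side does not depend on $\omega$.
\end{proof}

\section{Band structure of the Sturm Hamiltonian}\label{sec-structure}

From now on $\lambda>20$. We attach a band to each finite path, show that its DOS is the probability of the path, and prove a distortion estimate.

\subsection{Facts on transfer matrices}\label{sec-facts}

Let $\FF$ be the free group on two letters $T_0,T_\lambda$. A pair that generates $\FF$ is a {\it basis}, and its members are {\it primitive}. We evaluate words as matrix polynomials in $E$ by setting
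$$
T_v=\begin{pmatrix}E-v&-1\\1&0\end{pmatrix},\qquad v\in\{0,\lambda\}.
$$
A word may also carry a sign, which multiplies its matrix and is ignored in statements about $\FF$.

Let $p_n/q_n$ be the convergents of an irrational $\alpha$. For $n\ge1$, let $\mathbf M_n\in\FF$ be the transfer matrix of $H_{\alpha,\lambda,0}$ over the sites $1,\dots,q_n$. We use the following facts.

\begin{itemize}
\item[(F1)] $\mathbf M_{n+1}=\mathbf M_{n-1}\mathbf M_n^{a_{n+1}}$ for $n\ge0$, where $\mathbf M_{-1}=T_\lambda T_0^{-1}$ and $\mathbf M_0=T_0$ (\cite{BIST}, \cite[Ch.~2]{Lo}). Hence $\mathbf M_n$ is primitive, and its exponent sums in $T_0$ and $T_\lambda$ are $q_n-p_n$ and $p_n$.
\item[(F2)] The normalized counting measure $\nu_n$ of the $q_n$ zeros of $\tr\mathbf M_n$ converges weakly to $\NN_{\alpha,\lambda}$. This is the usual finite volume description of the DOS \cite{CL}, since the zeros are the eigenvalues of $H_{\alpha,\lambda,0}$ on $[1,q_n]$ with the boundary condition $\psi_{k+q_n}=\mathrm i\psi_k$.
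\item[(F3)] Primitive elements of $\FF$ with the same exponent sums are conjugate (Nielsen \cite{N}; see also \cite{OZ}).
\item[(F4)] If $X,Y\in SL_2(\R)$ and $x,y,z$ are the traces of $X,Y,XY$, then the commutator satisfies $\tr[X,Y]=x^2+y^2+z^2-xyz-2$ (Fricke's identity).
\end{itemize}

\subsection{Bands and their coding}

For a pair $(X,Y)$ write $x=\tr X$, $y=\tr Y$ and
$$
D(X,Y)=\tfrac12(\tr XY-\tr XY^{-1})=\tr XY-\tfrac12xy .
$$
By (F4), the condition $\tr[X,Y]=\lambda^2+2$ is equivalent to $D^2=\lambda^2+\frac14(4-x^2)(4-y^2)$.

\begin{defi}
A {\it band} is a triple $(I,X,Y)$, where $I$ is a compact interval and $(X,Y)$ is a signed basis with $\tr[X,Y]\equiv\lambda^2+2$, such that $x(I)=[-2,2]$ and
$$
|y|\le2,\qquad |y'|<|x'|,\qquad D(X,Y)>0\qquad\text{on }I .
$$
Here $x',y'$ are derivatives with respect to $E$. In particular, $x$ is strictly monotone on $I$.
\end{defi}

To the first and second root we attach, respectively,
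$$
([-2,2],\ T_0,\ -T_\lambda T_0^{-1})\qquad\text{and}\qquad([\lambda-2,\lambda+2],\ T_\lambda,\ T_0T_\lambda^{-1}).
$$
Both are bands, since they have $x'\equiv1$, $|y|\equiv2$ and $D\equiv\lambda$.

For $x=2\cos\varphi$ with $\varphi\in[0,\pi]$, consider the Chebyshev polynomials $C_b(x)=\cos b\varphi$ and $S_b(x)=\sin b\varphi/\sin\varphi$. Define smooth functions on $[-2,2]^2$ by
$$
R(x,y)=\sqrt{\lambda^2+\tfrac14(4-x^2)(4-y^2)},\qquad F_b(x,y)=y\,C_b(x)+R(x,y)\,S_b(x).
$$
On a band we have $D=R(x,y)$, and
\begin{equation}\label{trace}
\tr X^bY=F_b(x,y).
\end{equation}
Indeed, both sides satisfy the recursion $s_{b+1}=xs_b-s_{b-1}$, and they agree for $b=0,1$.

For $1\le j\le b-1$, let $J_{b,j}$ be the component of $\{x\in[-2,2]:|S_b(x)|\le1/5\}$ that contains the zero $2\cos(j\pi/b)$ of $S_b$.

\begin{lem}\label{estimates}
(i) $J_{b,j}$ is a compact subinterval of $(-2,2)$ on which $(-1)^jC_b\ge9/10$. At its two ends $S_b$ takes the two values $\pm1/5$. For fixed $b$, the intervals $J_{b,j}$ and $J_{b+1,i}$ are all pairwise disjoint.

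(ii) On $J_{b,j}\times[-2,2]$ we have $|\partial_yF_b|\le2$ and $\lambda/2+2\le|\partial_xF_b|\le K_b\lambda$, where $K_b$ depends only on $b$.
\end{lem}

\begin{proof}
We have $|S_b|\ge1$ at $\varphi=(j\pm\frac12)\pi/b$. So $|b\varphi-j\pi|<\pi/2$ on $J_{b,j}$, which separates these intervals from one another and from $\pm2$. Since also $|\sin b\varphi|\le1/5$ on $J_{b,j}$, we get $(-1)^jC_b\ge9/10$ there. Then $|S_{b+1}|=|C_b+S_b\cos\varphi|\ge7/10$, so $J_{b,j}$ misses every $J_{b+1,i}$. Further, on $J_{b,j}\times[-2,2]$,
$$
|S_b'|=\frac{|bC_b-S_b\cos\varphi|}{2\sin^2\varphi}\ge\frac{2b}5,\qquad
|C_b'|=\frac b2|S_b|\le\frac b{10},\qquad
|\partial_xR|,|\partial_yR|\le\frac2\lambda\le\frac1{10}.
$$
Thus $S_b$ is strictly monotone on $J_{b,j}$, which completes (i). We also get $|\partial_yF_b|\le1+\frac1{50}$ and, as $b\ge2$,
$$
|\partial_xF_b|\ge\frac{2b\lambda}5-\frac b5-\frac1{50}\ge\frac\lambda2+2 .
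$$
The upper bound follows from $R\le\lambda+2$.
\end{proof}

\begin{lem}\label{child}
Let $(I,X,Y)$ be a band and $e=(b,j,\sigma)$ a move. Put
$$
X_e=\sigma(-1)^jX^bY,\qquad Y_e=X^\sigma,\qquad
I_e=\{E\in I:\ x\in J_{b,j},\ |\tr X_e|\le2\}.
$$
Then $(I_e,X_e,Y_e)$ is a band, and on $I_e$ its traces satisfy
\begin{equation}\label{step}
x_e=\sigma(-1)^jF_b(x,y),\qquad y_e=x,\qquad \lambda/2\le|x_e'/x'|\le(K_b+1)\lambda .
\end{equation}
\end{lem}

\begin{proof}
The new pair is a basis, and its commutator is conjugate to $[X,Y]^{\pm1}$. By \eqref{trace}, Lemma \ref{estimates}(ii) and $|y'|<|x'|$, the relations \eqref{step} hold on the whole interval $I\cap x^{-1}(J_{b,j})$. At its two ends, $RS_b$ has opposite signs and modulus at least $\lambda/5>4$, while $|yC_b|\le2$. So the monotone function $x_e$ crosses all of $[-2,2]$, and $I_e$ is a compact interval with $x_e(I_e)=[-2,2]$. The conditions on $y_e$ follow from \eqref{step}. Finally, by \eqref{trace},
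\begin{align*}
D(X_e,Y_e)&=\tfrac12(-1)^j(F_{b+1}-F_{b-1})\\
&=(-1)^j(R\cos b\varphi-y\sin\varphi\sin b\varphi)\ge\tfrac9{10}\lambda-2>0.\qedhere
\end{align*}
\end{proof}

Starting from the roots, Lemma \ref{child} attaches a band $(I_w,X_w,Y_w)$ to every finite path $w$. It depends only on the root and the moves of $w$, and not otherwise on the frequency. Write $x_w=\tr X_w$. By Lemma \ref{estimates}(i), the intervals of two paths for the same frequency are disjoint unless one path extends the other. By \eqref{step}, $|I_w|\le4(2/\lambda)^k$ if $w$ has order $k$. So each $\omega\in\Omega_\alpha$ determines a point $\pi_\alpha(\omega)$ by
$$
\{\pi_\alpha(\omega)\}=\bigcap_kI_{\omega|_k},
$$
where $\omega|_k$ is the initial path of order $k$.

\subsection{The DOS of a band}

\begin{prop}\label{dos}
Let $\alpha$ be irrational. Then $\NN_{\alpha,\lambda}(I_w)=\PP_\alpha(w)$ for every finite path $w$. Consequently $\NN_{\alpha,\lambda}=(\pi_\alpha)_*\PP_\alpha$.
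\end{prop}

\begin{proof}
We first run the chain for $\beta=p_n/q_n$, where $n\ge2$. Define a surjective homomorphism $\ell:\FF\to\Z$ by $\ell(T_0)=p_n$ and $\ell(T_\lambda)=p_n-q_n$. For a path $w$ with states $t_0,\dots,t_k$ we have
$$
\ell(X_w)=-\frac{\ell(Y_w)}{t_k},\qquad|\ell(Y_w)|=\frac{q_n}{t_0\cdots t_{k-1}} .
$$
This holds at the roots. It is preserved by a move $e$ from a state $t$, because $\ell(X_e)=(b-t)\ell(X)$ and $\ell(Y_e)=\sigma\ell(X)$.

The positive integer $|\ell(Y_w)|$ decreases at each move, so the chain stops. A terminal path $w$ has $t_k=\infty$, hence $\ell(X_w)=0$. Since $(X_w,Y_w)$ is a basis, $|\ell(Y_w)|=1$, and \eqref{mass} gives $\PP_\beta(w)=1/q_n$. So there are exactly $q_n$ terminal paths.

For each of them, $X_w$ is a primitive element of $\ker\ell$, so its exponent sums are $\pm(q_n-p_n,p_n)$. By (F1) and (F3), $x_w=\pm\tr\mathbf M_n$. Each of the $q_n$ disjoint terminal intervals therefore contains a zero of $\tr\mathbf M_n$, and this accounts for all the zeros. It follows that $\nu_n(I_w)=\PP_\beta(w)$ for every path $w$ for $\beta$, terminal or not.

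Now let $w$ be a path of order $k$ for $\alpha$. Since $I_w$ is closed, (F2) and the continuity noted in Sect.~\ref{sec-space} give
$$
\NN_{\alpha,\lambda}(I_w)\ge\limsup_{n\to\infty}\nu_n(I_w)=\PP_\alpha(w).
$$
The intervals of order $k$ are disjoint and the right sides add up to $1$, so equality holds.
\end{proof}

\subsection{Distortion}

Let $\alpha\in\mathscr B_M$, and put $K=1+\max_{2\le b\le M+2}K_b$. Note that $K$ does not depend on $\lambda$.

\begin{lem}\label{distortion}
Let $wu$ and $\tilde wu$ be finite paths, obtained from paths $w$ and $\tilde w$ by appending the same moves $u$. Then for $E\in I_{wu}$ and $\tilde E\in I_{\tilde wu}$,
$$
\left|\frac{x_{wu}'(E)}{x_w'(E)}\right|\sim\left|\frac{x_{\tilde wu}'(\tilde E)}{x_{\tilde w}'(\tilde E)}\right| .
$$
\end{lem}

\begin{proof}
Let $u$ have $n$ moves. For $0\le i\le n$, take the band reached from $w$ after $i$ of them, and let $x_i$, $x_{i-1}$, $\rho_i$ be the values at $E$ of its functions $x$, $y$, $y'/x'$. This notation is consistent by \eqref{step}. The left side of the claim is $1/|\rho_1\cdots\rho_n|$. If the $(i+1)$-st move is $(b,j,\sigma)$ and $F=\sigma(-1)^jF_b$, then $x_i\in J_{b,j}$ and
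$$
x_{i+1}=F(x_i,x_{i-1}),\qquad
\rho_{i+1}=\frac1{\partial_xF(x_i,x_{i-1})+\rho_i\,\partial_yF(x_i,x_{i-1})}.
$$
The corresponding numbers $\tilde x_i,\tilde\rho_i$ for $\tilde w$ and $\tilde E$ obey the same relations. Put $\Delta_i=|x_i-\tilde x_i|\le4$ and $\delta_i=|\rho_i-\tilde\rho_i|\le2$.

On the box $J_{b,j}\times[-2,2]\times[-1,1]$ we have $|\partial_xF|\ge12$ and $|\partial_yF|\le2$, so the denominator above has modulus at least $10$. The mean value theorem gives
$$
12\Delta_i\le\Delta_{i+1}+2\Delta_{i-1},\qquad
\delta_{i+1}\le\tfrac12\delta_i+C(\Delta_i+\Delta_{i-1})\qquad(0\le i<n),
$$
where $C=C(M,\lambda)$ because $b\le M+2$. Summing the first inequality yields $9\sum_{i=0}^{n-1}\Delta_i\le\Delta_n+2\Delta_{-1}\le12$. Summing the second then yields $\sum_{i=1}^n\delta_i\le2+14C$. For $i\ge1$ we have $|\rho_i|,|\tilde\rho_i|\ge1/(K\lambda)$ by \eqref{step}. Hence
\[
\sum_{i=1}^n\bigl|\log|\rho_i|-\log|\tilde\rho_i|\bigr|\le K\lambda(2+14C).\qedhere
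\]
\end{proof}

\section{Exact-dimensional property of the DOS}\label{sec-proof}

Let $\alpha\in\mathscr B_M$ and write $\NN=\NN_{\alpha,\lambda}$. For $\omega\in\Omega_\alpha$ with states $t_0,t_1,\dots$, define
$$
L_k(\omega)=\sum_{i=0}^{k-1}\log t_i,\qquad
\Lambda_k(\omega)=\log\bigl|x_{\omega|_k}'(\pi_\alpha(\omega))\bigr| .
$$
By \eqref{bounds} and \eqref{step},
\begin{equation}\label{growth}
0\le L_k\le k\log(M+2),\qquad k\log(\lambda/2)\le\Lambda_k\le k\log(K\lambda).
\end{equation}

\subsection{The DOS is exact upper and lower dimensional}

\begin{prop}\label{local}
For every $\omega\in\Omega_\alpha$ and $E=\pi_\alpha(\omega)$,
$$
\underline d_\NN(E)=\liminf_{k\to\infty}\frac{L_k(\omega)}{\Lambda_k(\omega)},\qquad
\overline d_\NN(E)=\limsup_{k\to\infty}\frac{L_k(\omega)}{\Lambda_k(\omega)} .
$$
\end{prop}

\begin{proof}
Put $r_k=e^{-\Lambda_k}$. Lemma \ref{distortion}, with $w=\tilde w$ the root of $\omega$, shows that $|x'_{\omega|_k}|\sim1/r_k$ throughout $I_{\omega|_k}$. The function $x_{\omega|_k}$ equals $\pm2$ at the ends of this interval. Its value at $E$ lies in one of the finitely many compact sets $J_{b,j}\subset(-2,2)$ with $b\le M+2$. So the distance from $E$ to either end is $\sim r_k$, that is,
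$$
B(E,r_k/C)\subset I_{\omega|_k}\subset B(E,Cr_k)
$$
for some $C=C(M,\lambda)$. By Proposition \ref{dos}, \eqref{mass} and \eqref{bounds}, $\NN(I_{\omega|_k})\sim e^{-L_k}$. Since $r_k\to0$ and $r_{k+1}\sim r_k$, the local dimensions can be computed along either sequence of radii $r_k/C$ or $Cr_k$. The formulas follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (i)]
Let $\omega=wu$ and $\tilde\omega=\tilde wu$ be equivalent paths, with $w$ and $\tilde w$ of orders $m$ and $n$. Then $L_{m+k}(\omega)-L_{n+k}(\tilde\omega)$ is independent of $k$, and $\Lambda_{m+k}(\omega)-\Lambda_{n+k}(\tilde\omega)$ is bounded in $k$ by Lemma \ref{distortion}. By \eqref{growth} and Proposition \ref{local}, the Borel functions $\underline d_\NN\circ\pi_\alpha$ and $\overline d_\NN\circ\pi_\alpha$ each agree on $\omega$ and $\tilde\omega$. By Proposition \ref{zero-one} they are $\PP_\alpha$-a.e.\ constant. Since $\NN=(\pi_\alpha)_*\PP_\alpha$, both local dimensions are $\NN$-a.e.\ constant. The constants are $d_H(\alpha,\lambda)$ and $d_P(\alpha,\lambda)$ by definition, which gives the last assertion of (i).
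\end{proof}

\subsection{Non exact-dimensional DOS}

\begin{prop}\label{generic}
There are a dense $G_\delta$ subset $\mathscr G$ of $\mathscr B_2$ and a number $\lambda_0>20$ such that $d_H(\alpha,\lambda)<d_P(\alpha,\lambda)$ for all $\alpha\in\mathscr G$ and $\lambda\ge\lambda_0$.
\end{prop}

\begin{proof}
Put $A_k(\alpha)=\frac1k\int L_k\,d\PP_\alpha$. This does not involve $\lambda$, and by Sect.~\ref{sec-space} it is continuous on the compact space $\mathscr B_2\cong\{1,2\}^{\mathbb N}$. We compute its limit in two cases, using \eqref{pieces}.

Suppose $a_n=1$ for all large $n$, and let $g=(1+\sqrt5)/2$. After a bounded number of moves the only states are $g$ and $1+g=g^2$. The state $g$ always moves to $g^2$. By \eqref{transition}, $g^2$ moves to $g$ with probability $g^{-3}$. The stationary probability of $g$ is therefore $1/(1+g^3)$, and
$$
A_k(\alpha)\to\Bigl(2-\frac1{1+g^3}\Bigr)\log g=0.8705\ldots
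$$

Suppose $a_n=2$ for all large $n$, and let $\xi=1+\sqrt2$. After a bounded number of moves, the sequence of states is a concatenation of the blocks $(\xi)$ and $(\xi^*,1+\xi)$. Since $\xi^*(1+\xi)=\xi^2$, we have $L_k=k\log\xi+O(1)$ uniformly over all paths. Hence
$$
A_k(\alpha)\to\log(1+\sqrt2)=0.8813\ldots
$$
(These two limits are the constants $\varrho_1$ and $\varrho_2$ of \cite{Q1}.)

Frequencies of each kind are dense in $\mathscr B_2$. So for every $n$ the open sets $\bigcup_{k\ge n}\{A_k<0.871\}$ and $\bigcup_{k\ge n}\{A_k>0.881\}$ are dense. Let $\mathscr G$ be the intersection of all these sets; it is a dense $G_\delta$ by Baire's theorem.

Fix $\alpha\in\mathscr G$ and $\lambda>20$. By Theorem \ref{main} (i), Proposition \ref{local} and \eqref{growth}, $\PP_\alpha$-almost surely
$$
d_H(\alpha,\lambda)\log(\lambda/2)\le\liminf_{k\to\infty}\frac{L_k}k,\qquad
d_P(\alpha,\lambda)\log(K\lambda)\ge\limsup_{k\to\infty}\frac{L_k}k .
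$$
The functions $L_k/k$ are uniformly bounded, so we may integrate and apply Fatou's lemma in both directions. This gives
$$
d_H(\alpha,\lambda)\le\frac{0.871}{\log(\lambda/2)},\qquad
d_P(\alpha,\lambda)\ge\frac{0.881}{\log(K\lambda)} .
$$
Here $K$ is an absolute constant, since $M=2$. The first bound is smaller than the second for all large $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (ii)]
Take any $\alpha\in\mathscr G$ and apply Proposition \ref{generic}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBBRT} R. Band, S. Beckus, B. Biber, L. Raymond and Y. Thomas, A review of a work by Raymond: Sturmian Hamiltonians with a large coupling constant -- periodic approximations and gap labels, arXiv:2409.10920.

\bibitem{BIST} J. Bellissard, B. Iochum, E. Scoppola and D. Testard, Spectral properties of one dimensional quasi-crystals, {\it Comm. Math. Phys.} 125 (1989), 527--543.

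\bibitem{CQ} J. Cao and Y. Qu, Almost sure dimensional properties for the spectrum and the density of states of Sturmian Hamiltonians, {\it Adv. Math.} 478 (2025), 110387.

\bibitem{CL} R. Carmona and J. Lacroix, {\it Spectral Theory of Random Schr\"odinger Operators}, Birkh\"auser, 1990.

\bibitem{DGY} D. Damanik, A. Gorodetski and W. Yessen, The Fibonacci Hamiltonian, {\it Invent. Math.} 206 (2016), 629--692.

\bibitem{FLW} S. Fan, Q.-H. Liu and Z.-Y. Wen, Gibbs-like measure for spectrum of a class of quasi-crystals, {\it Ergodic Theory Dynam. Systems} 31 (2011), 1669--1695; arXiv:0909.2301.

\bibitem{JZ} S. Jitomirskaya and S. Zhang, Quantitative continuity of singular continuous spectral measures and arithmetic criteria for quasiperiodic Schr\"odinger operators, {\it J. Eur. Math. Soc.} 24 (2022), 1723--1767.

\bibitem{KKV} C. Kalle, T. Kempton and E. Verbitskiy, The random continued fraction transformation, arXiv:1507.05782.

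\bibitem{LW} Q.-H. Liu and Z.-Y. Wen, Hausdorff dimension of spectrum of one-dimensional Schr\"odinger operator with Sturmian potentials, {\it Potential Anal.} 20 (2004), 33--59.

\bibitem{Lo} M. Lothaire, {\it Algebraic Combinatorics on Words}, Cambridge University Press, 2002.

\bibitem{N} J. Nielsen, Die Isomorphismen der allgemeinen, unendlichen Gruppe mit zwei Erzeugenden, {\it Math. Ann.} 78 (1917), 385--397.

\bibitem{OZ} R. P. Osborne and H. Zieschang, Primitives in the free group on two generators, {\it Invent. Math.} 63 (1981), 17--24.

\bibitem{Q1} Y. Qu, The spectral properties of the strongly coupled Sturm Hamiltonian of eventually constant type, arXiv:1404.3344.

\bibitem{Q2} Y. Qu, Exact-dimensional property of density of states measure of Sturm Hamiltonian, arXiv:1609.02347.

\bibitem{R} L. Raymond, A constructive gap labelling for the discrete Schr\"odinger operator on a quasiperiodic chain, preprint, 1995.

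\end{thebibliography}
\end{document}
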